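\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\vec f\,}
\newcommand{\wh}{\widehat}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of the initial $L^2\times\cdots\times L^2$ bounds]{A short proof of the initial $L^2\times\cdots\times L^2$ bounds for multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

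\begin{abstract}
Grafakos, He, Honz\'ik, and Park proved $L^2\times\cdots\times L^2\to L^{2/m}$ estimates for $m$-linear multipliers in $L^q$ with bounded derivatives, for rough singular integrals, and for H\"ormander multipliers. We give a short proof of all three theorems, in their full ranges. It rests on H\"older's inequality and one stopping time, and it uses no wavelets, lattice point counting, Hardy spaces, or multilinear Calder\'on--Zygmund theory. The theorem on rough singular integrals turns out to be a corollary of the theorem on H\"ormander multipliers.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A function $\si$ on $(\R^n)^m$ defines the $m$-linear operator
\[
T_\si(\ff)(x):=\int_{(\R^n)^m}\si(\xi)\prod_{j=1}^m\wh{f_j}(\xi_j)\,
e^{2\pi i\langle x,\xi_1+\cdots+\xi_m\rangle}\,d\xi ,
\]
where $\ff=(f_1,\dots,f_m)$ always denotes a tuple of Schwartz functions on $\R^n$. If $m=1$, then $T_\si$ is bounded on $L^2$ exactly when $\si$ is bounded. If $m\ge2$, which we assume throughout, a bounded symbol need not give a bounded operator from $L^2\times\cdots\times L^2$ to $L^{2/m}$. Grafakos, He, Honz\'ik, and Park \cite{GHHP} found three sufficient conditions for this estimate, and our purpose is to prove their theorems in a simpler way.

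The first condition combines integrability of the symbol with bounds on its derivatives.

\begin{thm}\label{thm1}
Let $1<q<\frac{2m}{m-1}$ and let $M>\frac{m(m-1)n}{2m-(m-1)q}$ be an integer. If $\si\in L^q((\R^n)^m)$ is of class $C^M$ and $\|\partial^\alpha\si\|_{L^\infty}\le D_0$ for $|\alpha|\le M$, then
\[
\|T_\si(\ff)\|_{L^{2/m}}\lesssim D_0^{1-\frac{(m-1)q}{2m}}\|\si\|_{L^q}^{\frac{(m-1)q}{2m}}\prod_{j=1}^m\|f_j\|_{L^2}.
\]
\end{thm}

The second concerns the kernel $K(y):=\Om(y/|y|)|y|^{-mn}$ and the rough singular integral
\[
\LL_\Om(\ff)(x):=\mathrm{p.v.}\int_{(\R^n)^m}K(y)\prod_{j=1}^mf_j(x-y_j)\,dy .
\]

\begin{thm}\label{thm2}
If $\frac{2m}{m+1}<q\le\infty$ and $\Om\in L^q(\Sp^{mn-1})$ has mean zero, then
\[
\|\LL_\Om(\ff)\|_{L^{2/m}}\lesssim\|\Om\|_{L^q(\Sp^{mn-1})}\prod_{j=1}^m\|f_j\|_{L^2}.
\]
\end{thm}

The third is a H\"ormander condition. Fix a smooth function $\Psi\ge0$ on $(\R^n)^m$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{\ga\in\Z}\Psi(2^{-\ga}\xi)=1$ for $\xi\ne0$.

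\begin{thm}\label{thm3}
If $1<q<\infty$, $s>\max\big((m-1)n/2,\,mn/q\big)$, and $\si$ is bounded, then
\[
\|T_\si(\ff)\|_{L^{2/m}}\lesssim\sup_{\ga\in\Z}\|\si(2^\ga\cdot)\Psi\|_{L^q_s}\prod_{j=1}^m\|f_j\|_{L^2}.
\]
\end{thm}

For $m=1$ the last two statements reduce to the classical fact that the symbols in question are bounded. The bilinear cases come from \cite{GHH,GHH2,GHS}. Theorem~\ref{thm3} with $q\le2$ goes back to Tomita \cite{To} and to Grafakos and Si \cite{GS}; see also \cite{LHH}.

The proof in \cite{GHHP} expands the symbol in product wavelets and sorts the resulting lattice points into columns. It then sums over scales, separately for Theorems~\ref{thm2} and~\ref{thm3}, according to the number of large frequencies. This step uses the Littlewood--Paley theory of Hardy spaces and, for Theorem~\ref{thm2}, multilinear Calder\'on--Zygmund theory.

Kato, Miyachi, and Tomita \cite{KMT} independently obtained a result that implies the single-scale estimate of \cite{GHHP}. Later work has concentrated on $\LL_\Om$. Dosidis and Slav\'ikov\'a \cite{DS} found the optimal open range of exponents, and Cao, Du, and Yabuta \cite{CDY} proved sparse bounds; both build on the earlier frequency decay estimates. Bhojak and Shrivastava \cite{BS} replaced wavelets by local Fourier series when $m=2$. Cen \cite{Cen} treated $\Om\in L\log L$ for targets $L^p$ with $p\ge1$, which includes $L^{2/m}$ only when $m=2$.

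Our proof works with the single exponent $\rho=\frac{2m}{m-1}$ and has three steps.

(I) A symbol in $L^\rho$ gives an operator with values in $L^2$, by H\"older's inequality. Localizing this bound to cubes proves Theorem~\ref{thm1}. Both ideas are due to Kato, Miyachi, and Tomita \cite{KMT}, who use amalgam spaces. We give a direct version that needs no discretization in frequency.

(II) Dividing the symbol by one explicit function exhibits cancellation in two of the $m+1$ frequency variables, while all kernels stay compactly supported. One stopping time then sums the scales and proves Theorem~\ref{thm3}. The principle of two large frequencies is that of Coifman and Meyer \cite{CM}, and the division is the device behind Calder\'on's reproducing formula. The stopping time is a dyadic form of the distribution inequality of Fefferman and Stein \cite{FS}. Related stopping times are used for paraproducts in \cite{MPTT} and, with local square functions, for bilinear pseudo-differential operators in \cite{CDY}.

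(III) The symbol of $\LL_\Om$ satisfies the hypothesis of Theorem~\ref{thm3} with exponent $\rho$ as soon as $\Om\in L^q$ with $q>\rho'=\frac{2m}{m+1}$. Thus Theorem~\ref{thm2} needs no operator estimate of its own. The two Fourier transform bounds used here are those of \cite{DR} and \cite{GHS}. Treating rough kernels through multiplier theorems is not a new idea (compare \cite{LHH,DPS}); the point is that the exponent $\rho$ gives the whole range of Theorem~\ref{thm2}.

\subsection*{Notation and standard facts}
We put
\[
d:=mn,\qquad p:=\frac2m\le1,\qquad \rho:=\frac{2m}{m-1},\qquad\text{so that}\quad \frac d\rho=\frac{(m-1)n}2 .
\]
For $\xi=(\xi_1,\dots,\xi_m)\in\R^d$ we set $\xi_0:=\xi_1+\cdots+\xi_m$. Implicit constants depend only on $m$, $n$, the exponents, and the fixed auxiliary functions. If $Q\subset\R^n$ is a cube, $aQ$ is its concentric dilate and
\[
[g]_Q:=\Big(\frac1{|Q|}\int_Q|g|^2\Big)^{1/2}.
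\]
As $Q$ runs over the dyadic cubes of one side length, almost every point lies in exactly $4^n$ of the cubes $4Q$. Hence
\begin{equation}\label{overlap}
\sum_Q|Q|\,[g]_{4Q}^2=\|g\|_{L^2}^2 .
\end{equation}

Fix a smooth $\eta$ on $\R^d$, supported in the unit ball and equal to $1$ near $0$. Let $\eta_0:=\eta$ and $\eta_\la:=\eta(2^{-\la}\cdot)-\eta(2^{1-\la}\cdot)$ for $\la\ge1$. For a symbol $\si$ write $\si^\la:=\wh{\eta_\la}*\si$. The kernel $(\si^\la)^\vee$ is then supported in $\{|y|\le2^\la\}$.

Besides the Hardy--Littlewood maximal theorem and the basic inequalities of Fourier analysis, we use the following textbook properties of the Sobolev norms $\|\si\|_{L^q_s}:=\|(I-\Delta)^{s/2}\si\|_{L^q(\R^d)}$; see \cite[Chapter 6]{BL}. Here $1<q,r<\infty$, $s\ge0$, and $N$ is a positive integer.
\begin{enumerate}
\item[(a)] If $\si\in L^q$, then $\si=\sum_{\la\ge0}\si^\la$ in $L^q$. Moreover,
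\[
\|\si^\la\|_{L^q}\lesssim2^{-\la s}\|\si\|_{L^q_s},\qquad
\|\si^\la\|_{L^\infty}\lesssim2^{-\la N}\max_{|\alpha|\le N}\|\partial^\alpha\si\|_{L^\infty}.
\]
\item[(b)] $\|\si\|_{L^q_N}\approx\sum_{|\alpha|\le N}\|\partial^\alpha\si\|_{L^q}$, and $\|\si\|_{L^q_s}\lesssim\|\si\|_{L^q}^{1-s/N}\|\si\|_{L^q_N}^{s/N}$ for $s\le N$.
\item[(c)] If $h\in C_c^\infty(\R^d)$, $0\le t\le s$, and $t-d/r\le s-d/q$, then $\|h\si\|_{L^r_t}\lesssim\|\si\|_{L^q_s}$.
\end{enumerate}
Fact (c) is the local Sobolev embedding. For $r\le q$ it follows from Leibniz's rule and H\"older's inequality when $s$ is an integer, and by interpolation otherwise.

\section{Plancherel type estimates}

\begin{lm}\label{holder}
If $\si\in L^\rho(\R^d)$, then $\|T_\si(\ff)\|_{L^2}\le\|\si\|_{L^\rho}\prod_{j=1}^m\|f_j\|_{L^2}$.
\end{lm}

\begin{proof}
Take one more Schwartz function $f_0$, and for $0\le i\le m$ let
\[
A_i(\xi):=\prod_{0\le j\le m,\ j\ne i}|\wh{f_j}(\xi_j)| .
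\]
Any $m$ of the variables $\xi_0,\dots,\xi_m$ are coordinates on $\R^d$ with Jacobian $\pm1$, so $\|A_i\|_{L^2}=\prod_{j\ne i}\|f_j\|_{L^2}$. Each $\wh{f_j}$ occurs in exactly $m$ of the $A_i$, and $\frac1\rho+\frac{m+1}{2m}=1$. By H\"older's inequality,
\[
\Big|\int T_\si(\ff)\overline{f_0}\Big|\le\int|\si|\prod_{i=0}^mA_i^{1/m}
\le\|\si\|_{L^\rho}\prod_{i=0}^m\|A_i\|_{L^2}^{1/m}
=\|\si\|_{L^\rho}\prod_{j=0}^m\|f_j\|_{L^2}.\qedhere
\]
\end{proof}

\begin{lm}\label{local}
Let $\si\in L^\rho(\R^d)$, with $\si^\vee$ supported in $\{|y|\le\ell\}$. Then for every cube $Q$ of side $\ell$,
\[
[T_\si(\ff)]_Q\lesssim\ell^{d/\rho}\|\si\|_{L^\rho}\prod_{j=1}^m[f_j]_{4Q}.
\]
\end{lm}

\begin{proof}
Let $0\le\chi\le1$ be smooth, supported in $4Q$, and equal to $1$ near the closure of $3Q$. Since $T_\si(\ff)(x)=\langle\si^\vee,f_1(x-\cdot)\otimes\cdots\otimes f_m(x-\cdot)\rangle$, we have $T_\si(\ff)=T_\si(\chi f_1,\dots,\chi f_m)$ on $Q$. Apply Lemma~\ref{holder} and note that $|Q|^{(m-1)/2}=\ell^{d/\rho}$.
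\end{proof}

\begin{prop}\label{single}
If $\si\in L^\rho(\R^d)$, then
\[
\|T_\si(\ff)\|_{L^p}\lesssim\Big(\sum_{\la\ge0}\big(2^{\la d/\rho}\|\si^\la\|_{L^\rho}\big)^p\Big)^{1/p}\prod_{j=1}^m\|f_j\|_{L^2}.
\]
\end{prop}

\begin{proof}
Put $B_\la:=2^{\la d/\rho}\|\si^\la\|_{L^\rho}$ and let $Q$ run over the dyadic cubes of side $2^\la$. Lemma~\ref{local}, H\"older's inequality, and \eqref{overlap} give
\begin{align*}
\int|T_{\si^\la}(\ff)|^p\le\sum_Q|Q|\,[T_{\si^\la}(\ff)]_Q^p
&\lesssim B_\la^p\sum_Q\prod_{j=1}^m\big(|Q|\,[f_j]_{4Q}^2\big)^{1/m}\\
&\le B_\la^p\prod_{j=1}^m\|f_j\|_{L^2}^p .
\end{align*}
Convergence of symbols in $L^\rho$ implies pointwise convergence of the operators on Schwartz functions. So $|T_\si(\ff)|^p\le\sum_\la|T_{\si^\la}(\ff)|^p$, and we may sum in $\la$.
\end{proof}

\begin{rmk}
This contains the lattice estimate \cite[Proposition 2.1]{GHHP}. Let $\omega\in C_c^\infty(\R^n)$ and
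\[
\si(\xi)=\sum_{k\in(\Z^n)^m}b_k\prod_{j=1}^m2^{\nu n/2}\omega(2^\nu\xi_j-k_j).
\]
By bounded overlap, $\|\si(2^{-\nu}\cdot)\|_{L^\rho_d}\lesssim2^{\nu d/2}\|b\|_{\ell^\rho}$. Dilating the symbol does not change the operator norm, so (a) and Proposition~\ref{single} bound that norm by $C2^{\nu d/2}\|b\|_{\ell^\rho}$. If at most $N$ coefficients are nonzero, then $\|b\|_{\ell^\rho}\le N^{\frac{m-1}{2m}}\|b\|_{\ell^\infty}$.
\end{rmk}

The multi-scale counterpart of Proposition~\ref{single} is the case $q=\rho$ of Theorem~\ref{thm3}. It is proved in the next section.

\begin{prop}\label{multi}
Let $s>d/\rho$ and let $\si$ be a bounded function with $\|\si(2^\ga\cdot)\Psi\|_{L^\rho_s}\le1$ for all $\ga\in\Z$. Then
$\|T_\si(\ff)\|_{L^p}\lesssim\prod_{j=1}^m\|f_j\|_{L^2}$.
\end{prop}

\section{Proof of Proposition~\ref{multi}}

The following lemma carries an estimate from $L^r$ down to $L^p$.

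\begin{lm}\label{stop}
Let $p\le r<\infty$ and let $\QQ$ be a family of dyadic cubes with finitely many side lengths. For $Q\in\QQ$, let $b_Q$ be a function vanishing outside $3Q$ and let $c_Q\ge0$. Suppose that
\begin{equation}\label{hyp}
\Big\|\sum_{Q\in\FF}b_Q\Big\|_{L^r}^r\le\sum_{Q\in\FF}c_Q^r|Q|\qquad\text{for every }\FF\subset\QQ .
\end{equation}
Then $\big\|\sum_{Q\in\QQ}b_Q\big\|_{L^p}\lesssim\|G\|_{L^p}$, where $G:=\big(\sum_{Q\in\QQ}c_Q^r\one_Q\big)^{1/r}$.
\end{lm}

\begin{proof}
If $r=p$, take $\FF=\QQ$. Let $r>p$. For $t>0$, let $\FF_t$ consist of the cubes of $\QQ$ that are not contained in $\{G>t\}$. Then
\[
\sum_{Q\in\FF_t}c_Q^r\one_Q\le\min(G,t)^r .
\]
Indeed, the smallest cube of $\FF_t$ containing a given point $x$ contains a point $y$ with $G(y)\le t$, and every cube of $\FF_t$ that contains $x$ also contains $y$.

The functions $b_Q$ with $Q\notin\FF_t$ vanish outside the triples of the maximal cubes of $\QQ\setminus\FF_t$. These triples have total measure at most $3^n|\{G>t\}|$. Chebyshev's inequality and \eqref{hyp} for $\FF_t$ therefore yield
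\begin{align*}
\Big|\Big\{\Big|\sum_{Q\in\QQ}b_Q\Big|>t\Big\}\Big|
&\le3^n|\{G>t\}|+t^{-r}\int\min(G,t)^r\\
&\le(3^n+1)\int\min(G/t,1)^r .
\end{align*}
Multiply by $pt^{p-1}$ and integrate in $t$, using $\int_0^\infty pt^{p-1}\min(G/t,1)^r\,dt=\frac r{r-p}G^p$.
\end{proof}

Now let $\ep:=s-d/\rho>0$ and $\si_\ga:=\si(2^\ga\cdot)\Psi$, so that $\si=\sum_\ga\si_\ga(2^{-\ga}\cdot)$ away from the origin. By dominated convergence and Fatou's lemma it suffices to bound finite partial sums uniformly. In this section, then, $\ga$ ranges over a fixed finite set.

\subsection{Factoring the symbol}
Choose $\phi\in C_c^\infty(\R^n)$, supported in the open unit ball, with $\wh\phi(\zeta)\ne0$ for $|\zeta|\le2m$. Any sufficiently concentrated bump of integral $1$ will do. Let $\psi:=-\Delta\phi/4\pi^2$. Then $\wh\psi(\zeta)=|\zeta|^2\wh\phi(\zeta)$, and so
\begin{equation}\label{LP}
\sum_\ga|\wh\psi(2^{-\ga}\zeta)|^2\lesssim1 .
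\end{equation}
For a two-element set $E\subset\{0,\dots,m\}$, put $\phi^E_j:=\psi$ if $j\in E$ and $\phi^E_j:=\phi$ otherwise. Define
\[
H(\xi):=\sum_E\prod_{j=0}^m\wh{\phi^E_j}(\xi_j)
=\Big(\prod_{j=0}^m\wh\phi(\xi_j)\Big)\sum_{0\le a<b\le m}|\xi_a|^2|\xi_b|^2 .
\]
If $\xi\neq0$, then at least two of $\xi_0,\dots,\xi_m$ are nonzero. Hence $H$ has no zeros on $\{1/2\le|\xi|\le2\}$. Take $h\in C_c^\infty(\R^d)$ equal to $1/H$ on this annulus and set $\tau_\ga:=h\si_\ga$. By (a) and (c),
\begin{equation}\label{factor}
\si_\ga=H\sum_{\la\ge0}\tau_\ga^\la,\qquad 2^{\la d/\rho}\|\tau_\ga^\la\|_{L^\rho}\lesssim2^{-\la\ep}.
\end{equation}

Fix $E$ and $\la$. Let $P_{j,\ga}$ be convolution with $2^{\ga n}\phi_j^E(2^\ga\cdot)$, and put
\[
g_\ga:=T_{\tau_\ga^\la(2^{-\ga}\cdot)}(P_{1,\ga}f_1,\dots,P_{m,\ga}f_m).
\]
By \eqref{factor}, the function to be estimated is the pointwise sum, over $E$ and $\la$, of the functions $\sum_\ga P_{0,\ga}g_\ga$. Since $\|\cdot\|_{L^p}^p$ is subadditive, it is enough to prove
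\begin{equation}\label{goal}
\Big\|\sum_\ga P_{0,\ga}g_\ga\Big\|_{L^p}\lesssim2^{-\la\ep/2}\prod_{j=1}^m\|f_j\|_{L^2}.
\end{equation}

\subsection{Summing the scales}
Let $r:=2$ if $0\in E$ and $r:=1$ otherwise. For arbitrary $v_\ga\in L^r$,
\[
\Big\|\sum_\ga P_{0,\ga}v_\ga\Big\|_{L^r}^r\lesssim\sum_\ga\|v_\ga\|_{L^r}^r .
\]
For $r=1$ this is the triangle inequality. For $r=2$ it follows from Plancherel's identity, the Cauchy--Schwarz inequality, and \eqref{LP}.

Let $\QQ_\ga$ be the family of dyadic cubes of side $2^{\la-\ga}$, and let $Q_\ga(x)$ be the one containing $x$. For $Q\in\QQ_\ga$, the function $b_Q:=P_{0,\ga}(\one_Qg_\ga)$ vanishes outside $3Q$. Taking $v_\ga=\sum_{Q\in\FF\cap\QQ_\ga}\one_Qg_\ga$ above, we see that \eqref{hyp} holds on $\bigcup_\ga\QQ_\ga$ with $c_Q=C[g_\ga]_Q$.

The symbol $\tau_\ga^\la(2^{-\ga}\cdot)$ has $L^\rho$ norm $2^{\ga d/\rho}\|\tau_\ga^\la\|_{L^\rho}$, and its kernel is supported in $\{|y|\le2^{\la-\ga}\}$. Thus Lemma~\ref{local} and \eqref{factor} give
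\[
[g_\ga]_{Q_\ga(x)}\lesssim2^{-\la\ep}\prod_{j=1}^ma_{j,\ga}(x),\qquad a_{j,\ga}(x):=[P_{j,\ga}f_j]_{4Q_\ga(x)} .
\]
For $1\le j\le m$ define
\[
F_j:=\Big(\sum_\ga a_{j,\ga}^2\Big)^{1/2}\quad\text{if }j\in E,\qquad F_j:=\sup_\ga a_{j,\ga}\quad\text{if }j\notin E .
\]
Exactly $2/r$ of the indices $1,\dots,m$ lie in $E$. Therefore $\big(\sum_\ga\prod_ja_{j,\ga}^r\big)^{1/r}\le\prod_jF_j$, by the Cauchy--Schwarz inequality when $r=1$ and trivially when $r=2$. Lemma~\ref{stop} and H\"older's inequality now show that
\begin{equation}\label{almost}
\Big\|\sum_\ga P_{0,\ga}g_\ga\Big\|_{L^p}\lesssim2^{-\la\ep}\prod_{j=1}^m\|F_j\|_{L^2}.
\end{equation}

\subsection{The functions $F_j$}
If $j\in E$, then \eqref{overlap} and \eqref{LP} give
\[
\|F_j\|_{L^2}^2=\sum_\ga\|P_{j,\ga}f_j\|_{L^2}^2\lesssim\|f_j\|_{L^2}^2 .
\]
If $j\notin E$, fix $1<u<2$ so close to $2$ that $\kappa:=n(\frac1u-\frac12)\le\frac\ep{2m}$. Let $Q=Q_\ga(x)$. The values of $P_{j,\ga}f_j$ on $4Q$ depend only on $f_j\one_{6Q}$, so Young's inequality gives
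\[
a_{j,\ga}(x)\lesssim|Q|^{-1/2}\,2^{\ga\kappa}\|f_j\|_{L^u(6Q)}\lesssim2^{\la\kappa}\,\MM(|f_j|^u)(x)^{1/u},
\]
where $\MM$ is the Hardy--Littlewood maximal operator. As $\MM$ is bounded on $L^{2/u}$, we obtain $\|F_j\|_{L^2}\lesssim2^{\la\kappa}\|f_j\|_{L^2}$. Inserting these bounds in \eqref{almost} proves \eqref{goal}, and with it the proposition.

\section{Proof of Theorem~\ref{thm1}}

Let $\theta:=q/\rho=\frac{(m-1)q}{2m}<1$. We have $\si\in L^q\cap L^\infty\subset L^\rho$, and by (a),
\[
\|\si^\la\|_{L^\rho}\le\|\si^\la\|_{L^q}^\theta\|\si^\la\|_{L^\infty}^{1-\theta}
\lesssim2^{-\la M(1-\theta)}\|\si\|_{L^q}^\theta D_0^{1-\theta}.
\]
The hypothesis on $M$ says precisely that $M(1-\theta)>d/\rho$. So the series in Proposition~\ref{single} converges geometrically, and the theorem follows.

\section{Proof of Theorem~\ref{thm2}}

Since the sphere has finite measure, we may assume that $q\le2$, so that $2\le q'<\rho$. Normalize $\|\Om\|_{L^q}=1$ and let $K_0:=K\one_{\{1\le|y|<2\}}$. The truncation of $K$ to $2^{-N}\le|y|<2^{N+1}$ has Fourier transform $\sum_{|\mu|\le N}\wh{K_0}(2^\mu\cdot)$, and the corresponding operators converge pointwise to $\LL_\Om(\ff)$ as $N\to\infty$. By Proposition~\ref{multi} and Fatou's lemma, it suffices to find $s>d/\rho$ such that
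\begin{equation}\label{symbol}
\sum_{\mu\in\Z}\|w_\mu\|_{L^\rho_s}\lesssim1,\qquad\text{where } w_\mu:=\wh{K_0}(2^\mu\cdot)\Psi .
\end{equation}

First let $\mu<0$. The derivatives of $\wh{K_0}$ are bounded, and $\wh{K_0}(0)=0$ because $\Om$ has mean zero. Hence $\|w_\mu\|_{L^\rho_d}\lesssim2^\mu$, which is summable.

Now let $\mu\ge0$ and fix $0<\delta<1/q'$. Integration by parts gives
\[
\Big|\int_1^2e^{-2\pi iat}\,\frac{dt}t\Big|\lesssim\min(1,|a|^{-1})\le|a|^{-\delta}.
\]
Using polar coordinates and then H\"older's inequality, we get
\[
|\wh{K_0}(\xi)|\lesssim\int_{\Sp^{d-1}}|\Om(\vartheta)|\,|\langle\vartheta,\xi\rangle|^{-\delta}\,d\vartheta\lesssim|\xi|^{-\delta}.
\]
Also $\|\wh{K_0}\|_{L^{q'}}\lesssim1$ by the Hausdorff--Young inequality. Writing $|\wh{K_0}|^\rho=|\wh{K_0}|^{\rho-q'}|\wh{K_0}|^{q'}$ on $\{|\xi|\ge2^{\mu-1}\}$, we find that
\[
\|w_\mu\|_{L^\rho}\lesssim2^{-\mu(d/\rho+\beta)},\qquad\beta:=\delta(1-q'/\rho)>0 .
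\]
The Hausdorff--Young inequality applied to $y^\alpha K_0\in L^{\rho'}$ gives $\|\partial^\alpha\wh{K_0}\|_{L^\rho}\lesssim1$ for $|\alpha|\le d$. Consequently $\|w_\mu\|_{L^\rho_d}\lesssim2^{\mu(d-d/\rho)}$. By (b), for $0\le s\le d$,
\[
\|w_\mu\|_{L^\rho_s}\lesssim2^{\mu(s-d/\rho-\beta(1-s/d))}.
\]
The coefficient of $\mu$ in the exponent is negative at $s=d/\rho$, and hence also for some $s\in(d/\rho,d)$. This proves \eqref{symbol}.

\section{Proof of Theorem~\ref{thm3}}

Put $t:=d/\rho+s-\max(d/\rho,d/q)$. The hypothesis on $s$ means that $t>d/\rho$. Clearly $t\le s$ and $t-d/\rho\le s-d/q$. Applying (c) with $h=1$ on the support of $\Psi$, we obtain
\[
\|\si(2^\ga\cdot)\Psi\|_{L^\rho_t}\lesssim\|\si(2^\ga\cdot)\Psi\|_{L^q_s}
\]
uniformly in $\ga$. The theorem now follows from Proposition~\ref{multi} with $t$ in place of $s$.

\section{Concluding remarks}

The four numerical thresholds in the three theorems all come from the identity $\frac1\rho+\frac{m+1}{2m}=1$ in Lemma~\ref{holder}. The upper limit for $q$ in Theorem~\ref{thm1} is $\rho$, and the lower limit for $M$ is $(d/\rho)/(1-q/\rho)$. The lower limit for $q$ in Theorem~\ref{thm2} is $\rho'$. The smoothness $(m-1)n/2$ in Theorem~\ref{thm3} is $d/\rho$.

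We have proved the theorems of \cite{GHHP} as they are stated there. Theorem~\ref{thm2} is now known to hold for $q>2(m-1)/m$ by \cite{DS}. That improvement, and the results for other exponents in \cite{BS,CDY,Cen,DS}, are not reproved here.

\end{document}
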